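\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\oma}{\omega^{\alpha}}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{{\rm d}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\head}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\bigskip\noindent}
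\begin{document}
\title[Aomoto complexes with integral residues]{Aomoto complexes with positive integral residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Consider the morphism from the first cohomology of the Aomoto complex of a line arrangement to that of the associated local system. We determine its cokernel when the condition of Esnault, Schechtman and Viehweg fails at an arbitrary set of points. We also give combinatorial criteria for its bijectivity. These extend a theorem of M.~Saito, which concerns collinear points with residue one, to any residues and any position, and examples show that the numerical bounds are sharp. In any dimension, we show that the cohomology of every rank one local system is computed by exterior multiplication on an explicit module over the Orlik--Solomon algebra.
\end{abstract}
\maketitle

\head{Introduction}
Let $X$ be the union of $d$ distinct hyperplanes $X_k=\{f_k=0\}$ in $Y:=\PP^{n-1}$, and set $U:=Y\setminus X$, $\om_k:=\dd f_k/f_k$. A nontrivial rank one local system $L$ on $U$ is the kernel of a connection $\nabla=\dd+\oma$, where
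$$\oma=\sum_{k=1}^d\al_k\om_k,\qquad\al_k\in\C,\qquad\sum_{k=1}^d\al_k=0.\leqno(1)$$
The algebra $\A^\bullet$ generated by the $\om_j-\om_k$ is isomorphic to $H^\bullet(U,\C)$ by \cite{Br}. Its inclusion in the twisted de Rham complex induces morphisms
$$H^j(\A^\bullet,\oma\wedge)\to H^j(U,L).\leqno(2)$$
For an edge $Z$, that is, a nonempty intersection of some of the $X_k$, put $I_Z:=\{k\mid X_k\supset Z\}$. By \cite{ESV}, \cite{STV}, the morphisms (2) are bijective provided that
$$\al_Z:=\sum_{k\in I_Z}\al_k\notin\Z_{>0}\quad\hbox{for every dense edge }Z.\leqno(3)$$
We study what happens when (3) fails.
\sk
For $j=1$ a general plane section reduces the problem to $n=3$. Except in Theorem~5 we therefore assume
$$n=3,\qquad\al_k\notin\Z_{>0}\quad(k\in[1,d]).\leqno(4)$$
Let $P$ be the set of points $p$ of multiplicity $\mu_p:=|I_p|\ges3$, and set
$$P^+:=\{p\in P\mid\al_p\in\Z_{>0}\},\qquad P^0:=\{p\in P\mid\al_p=0\},$$
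$$I^b:=\bigcup_{p\in P^+}I_p,\qquad I^c:=[1,d]\setminus I^b,\qquad X^J:=\bigcup_{k\in J}X_k.$$
Thus (3) fails exactly on $P^+$. M.~Saito \cite[Theorem 1]{Sa2}, with (4) understood, proved that (2) is bijective for $j=1$ under four hypotheses:
\skn
(a) $P^+\subset X_d$, and $\al_p=1$ for all $p\in P^+$.
\skn
(b) $X^{I^c}\setminus(P^0\cup X^{I^b})$ is connected.
\skn
(c) Each $X_k$ ($k\in I^b$) meets $X^{I^c}$ at two or more points outside $X^{I^b\setminus\{k\}}$, and $\al_j\ne0$ for $j\in I^c$.
\skn
(d) There are two double points of $X$ on $X_d$.
\skn
He also noted a difficulty in passing to poles of order two, see \cite[Remark (iii) after (A.5)]{Sa2}.
\sk
Our first result is a necessary and sufficient condition, with no hypothesis on $P^+$. For $p\in P^0\cup P^+$, take coordinates with $p=[0:0:1]$, put $g_k:=f_k(x,y,1)$, and set
$$h_p:=\prod_{k\in I_p}g_k,\qquad\oma_p:=\sum_{k\in I_p}\al_k\frac{\dd g_k}{g_k},\qquad\phi_p:=\prod_{k\notin I_p}\Bigl(\frac{g_k}{g_k(0)}\Bigr)^{\al_k}\in\C[[x,y]].$$
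With $\sigma_p:=(x\dd y-y\dd x)/h_p$, define
$$V_p:=\C[x,y]_{\al_p+\mu_p-2}\,\sigma_p\big/\bigl\{\dd Q-Q\,\oma_p\bigm|Q\in\C[x,y]_{\al_p}\bigr\},$$
where the subscripts denote homogeneous parts. For $\eta\in\A^2$, write $\phi_p^{-1}\eta=R\,\dd x\wedge\dd y/h_p$ with $R\in\C[[x,y]]$. Let $\tau_p(\eta)\in V_p$ be the class of $R_{\al_p+\mu_p-2}\,\sigma_p$. The $\tau_p$ define maps
$$\tau:\A^2\to\bigoplus_{p\in P^0\cup P^+}V_p,\qquad\tau^0:\A^2\to\bigoplus_{p\in P^0}V_p.$$
\msn
{\bf Theorem 1.} {\it Assume $\al_k\ne0$ for all $k$. Then $\dim V_p=\mu_p-2$, and the transpose of $(2)$ for $j=1$ is identified with the projection ${\rm Coker}\,\tau\to{\rm Coker}\,\tau^0$. Hence $(2)$ is bijective for $j=1$ if and only if $\tau$ maps ${\rm Ker}\,\tau^0$ onto $\bigoplus_{p\in P^+}V_p$.}
\ms
This condition involves the equations of the lines. The next three criteria involve only $\al$ and the incidences. For these we assume, as in (c),
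$$\al_j\ne0\quad(j\in I^c).\leqno(5)$$
Let $J\subset[1,d]$ and $k\notin J$. We say that a point $q\in X_k\setminus P^+$ {\it ties} $k$ to $J$ if $\al_j\ne0$ for some $j\in I_q\cap J$, and moreover
$$\al_q\ne0\quad\hbox{or}\quad I_q\subset J\cup\{k\}.$$
For a sequence $k_1,\dots,k_s$ of distinct indices, let $T_i$ be the set of points tying $k_i$ to $\{k_1,\dots,k_{i-1}\}$. For $m\ges1$, call the sequence an {\it $m$-chain} if it does not contain $d$ and, for all $i$,
$$|T_i\setminus X_d|\ges\begin{cases}\min(i-1,m)&\hbox{if }k_i\in I^c,\\ m+1&\hbox{if }k_i\in I^b.\end{cases}\leqno(6)$$
\msn
{\bf Theorem 2.} {\it Assume $(5)$, and suppose that $P^+\subset X_d$ and $\al_p\les m$ for $p\in P^+$. If, for each $p\in P^+$, all but at most two elements of $I_p$ belong to $m$-chains, then $(2)$ is bijective for $j=1$.}
\ms
Different elements may belong to different $m$-chains. If $P^+\ne\emptyset$, conditions (a), (b), (c) make $[1,d-1]$ a single $1$-chain when $I^c$ is listed first in a suitable order. So the case $m=1$ already contains Saito's theorem, with (d) deleted and with (b), (c) weakened.
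\sk
To treat points in any position, call $k_1,\dots,k_s$ a {\it weighted chain} if $k_1\in I^c$ and
$$|T_i|>\sum_{p\in P^+\cap X_{k_i}}\al_p\qquad(i\ges2).\leqno(7)$$
Set $\I:=\prod_{p\in P^+}{\mathfrak m}_p^{\al_p-1}\subset\Oc_Y$, where ${\mathfrak m}_p$ is the ideal sheaf of $p$.
\msn
{\bf Theorem 3.} {\it Assume $(5)$. Then $(2)$ is bijective for $j=1$ under the following two conditions.
\skn
{\rm(A)} There are $e\ges0$ lines in $X^{I^c}$, no three concurrent and no two meeting in $P^0$, such that $H^1(Y,\I(e-3))=0$.
\skn
{\rm(B)} For each $p\in P^+$, all but at most $\al_p+1$ elements of $I_p$ belong to weighted chains.}
\ms
The vanishing in (A) holds whenever
$$e\ges2+\sum_{p\in P^+}(\al_p-1),\leqno(8)$$
as one sees by interpolating with products of linear forms. If $\al_p=1$ on $P^+$, then (A) holds with $e=0$. In that case the conditions on the lines of $X^{I^b}$ can be traded for a bound on their number.
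\msn
{\bf Theorem 4.} {\it Assume $(5)$, $d\ges5$, and $\al_p=1$ for $p\in P^+$. If $X^{I^c}\setminus P^0$ is connected and $3|I^b|\les d+5$, then $(2)$ is bijective for $j=1$.}
\ms
Whenever (2) is bijective for $j=1$, its two sides have equal dimensions for all $j$, since both vanish for $j=0$ and have Euler characteristic $\chi(U)$. The bound $m+1$ in (6), the bound (8), and the bound $d+5$ cannot be improved, see (4.1) and (4.3). Moreover, Saito's theorem becomes false if $\al_p=2$ is allowed in (a), even for a single point and a Milnor fiber local system, see (4.2). So for $m\ges2$ some condition stronger than (b), such as the first line of (6), is needed.
\sk
Finally let $n$ and $\al$ be arbitrary. For $m\ges1$, consider the following spaces of closed rational $(j+1)$-forms on $\C^n$:
$$\B_m^j:=\bigl\langle\,\om_{k_1}\wedge\dots\wedge\om_{k_j}\wedge\dd Q\bigm|Q\in\C[x_1,\dots,x_n]_m\,\bigr\rangle_{\C}.$$
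They do not depend on $\al$.
\msn
{\bf Theorem 5.} {\it Assume $\bigcap_kX_k=\emptyset$. Let $G=\prod_kf_k^{m_k}$ be a polynomial of degree $m\ges1$ such that the numbers $\gamma_k:=\al_k-m_k$ satisfy $(3)$. Then
$$H^j(U,L)=H^j(\B_m^\bullet,\om^\gamma\wedge)\quad\hbox{for all }j,$$
where $\om^\gamma:=\sum_k\gamma_k\om_k$, and $(2)$ is induced by $\eta\mapsto\eta\wedge\dd G$.}
\ms
Such a $G$ always exists, for instance a high power of $\prod_kf_k$. Under (4) and (a) one can take $G=f_d$.
\sk
Finite-dimensional complexes computing $H^\bullet(U,L)$ are known from \cite[2.2]{Sa1} and from Bath's logarithmic comparison theorem \cite{Ba}. Theorem~5 is deduced from the former; the new point is that the differential becomes a multiplication. The latter already provides logarithmic representatives in the sense of K.~Saito when the positive integral residues at points are equal to $1$. Theorem~1 is close in spirit to Libgober's superabundance formulas \cite{Li}, and a topological description of the source of (2) is given in \cite{BBM}. Recent vanishing criteria depending only on $L$ and the incidences are due to Xie \cite{Xi} and to Xie, Yu and Zheng \cite{XYZ}. The second covers the eigenvalues of order six for $G_{31}$ treated in \cite{Sa2}, but neither applies to Example (4.4). Theorems 2--4 are only sufficient conditions, and we do not know whether connectedness can be omitted from Theorem~4 when $3|I^b|\les d$.
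\sk
Section 1 recalls logarithmic complexes and proves Theorem~1. Section 2 studies residues along the lines and proves Theorems 2--4. Theorem~5 is proved in Section 3, and Section 4 contains the examples.

\head{1. Logarithmic complexes}
In this section we realize (2) by an inclusion of logarithmic complexes, and compute its transpose.
\msn
{\bf 1.1. Construction.} Here $n$ is arbitrary. Let $\rho:\Yt\to Y$ be obtained by blowing up the dense edges as in \cite{STV}. Then $D:=\rho^{-1}(X)$ has simple normal crossings. Its components $E_Z$ are indexed by the dense edges, and $\oma$ has residue $\al_Z$ along $E_Z$. For an integral divisor $N=\sum n_ZE_Z$, set
$$\K(N):=\bigl(\Om^\bullet_{\Yt}(\log D)(N),\nabla\bigr).$$
We use three standard facts:
$$\K(N-E_Z)\hookrightarrow\K(N)\ \hbox{ is a quasi-isomorphism if }\al_Z\ne n_Z,\leqno(1.1.1)$$
$$\HH^j(\K(N))=H^j(U,L)\ \hbox{ if }\al_Z-n_Z\notin\Z_{>0}\hbox{ for all }Z,\leqno(1.1.2)$$
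$$H^0(\Om^j_{\Yt}(\log D))=\A^j,\qquad H^i(\Om^j_{\Yt}(\log D))=0\quad(i>0).\leqno(1.1.3)$$
For (1.1.1), let $s$ be a local coordinate defining $E_Z$. On the quotient complex, contraction with $s\partial_s$ is a homotopy between zero and multiplication by $\al_Z-n_Z$, see \cite[Section 2]{EV2}. Assertion (1.1.2) is \cite[II, 6.10]{De}. Assertion (1.1.3) is shown in \cite{ESV}, and holds for any normal crossing compactification of $U$. It identifies the source of (2) with $\HH^j(\K(0))$.
\msn
{\bf 1.2. The plane case.} Assume (4). Then $\rho$ is the blow-up of $P$, and $D$ consists of the proper transforms $\Xt_k$ and the exceptional curves $E_p$. Put
$$M:=\sum_{p\in P^+}\al_pE_p.$$
By (1.1.2), the morphism (2) is induced by $\K(0)\hookrightarrow\K(M)$. The sheaf $\Oc(M)/\Oc$ is a successive extension of line bundles of negative degree on the $E_p$. Hence $\HH^0(\K(M)/\K(0))=0$, and
$$\hbox{the morphism (2) is injective for }j=1.\leqno(1.2.1)$$
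Note also that a class in $\HH^1(\K(N))$ is represented by a global $\nabla$-closed $1$-form if its image in $H^1(\Oc(N))$ vanishes.
\msn
{\bf 1.3. Proof of Theorem 1.} Define $\K'(N)$ like $\K(N)$, with $-\al$ in place of $\al$. The exterior product is a morphism of complexes
$$\K(N)\otimes_{\C}\K'(-N-D)\to\Om_{\Yt}^\bullet.$$
By Serre duality applied to each term, it gives a perfect pairing between $\HH^1(\K(N))$ and $\HH^3(\K'(-N-D))$, see also \cite[Appendix A]{EV1}. So the transpose of (2) is the map induced on $\HH^3$ by $\K'(-M-D)\hookrightarrow\K'(-D)$. Set
$$F:=\sum_{p\in P^0\cup P^+}(\al_p+1)E_p,\qquad F^0:=\sum_{p\in P^0}E_p.$$
Since all $\al_k\ne0$, the inclusions $\K'(-M-D)\subset\K'(-F)$ and $\K'(-D)\subset\K'(-F^0)$ are quasi-isomorphisms by (1.1.1). Put
$$\Rc_p:=\K'(0)/\K'(-(\al_p+1)E_p).$$
By (1.1.3), $\HH^3(\K'(0))=0$ and $\HH^2(\K'(0))$ is a quotient of $\A^2$. Therefore
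$$\HH^3(\K'(-F))={\rm Coker}\Bigl(\A^2\to\bigoplus_{p\in P^0\cup P^+}\HH^2(\Rc_p)\Bigr).\leqno(1.3.1)$$
The same holds for $F^0$ and $P^0$, compatibly with the projection. It remains to identify $\A^2\to\HH^2(\Rc_p)$ with $\tau_p$.
\sk
Multiplication by $\phi_p^{-1}$ transforms the differential of $\Rc_p$ into $\nabla_p:=\dd-\oma_p$. The terms of $\Rc_p$ are successive extensions of the line bundles $\Oc_{E_p}(i)$ and $\Oc_{E_p}(i+\mu_p-2)$ with $i\in[0,\al_p]$. They have no higher cohomology, so we may pass to global sections. These split under the homotheties of $(x,y)$ into homogeneous parts of degrees $i\in[0,\al_p]$. The $1$-forms and $2$-forms of degree $i$ are
$$Q\,\frac{\dd g_k}{g_k}+R\,\sigma_p,\qquad R\,\frac{\dd x\wedge\dd y}{h_p}\qquad(\deg Q=i,\ \deg R=i+\mu_p-2),$$
where $k\in I_p$ is fixed. Let $\iota$ be contraction with $x\partial_x+y\partial_y$. In degree $i$ we have
$$\nabla_p\,\iota+\iota\,\nabla_p=i-\al_p.$$
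So only $i=\al_p$ contributes to the cohomology. In this degree $\iota$ maps the $2$-forms bijectively onto the forms $R\,\sigma_p$, and maps the coboundary of the above $1$-form to $-\nabla_pQ$. Thus $\HH^2(\Rc_p)=V_p$, and the map from $\A^2$ is $\tau_p$.
\sk
Finally, $\nabla_pQ=0$ with $Q\ne0$ would give $\al_k\in\Z_{\ges0}$ for $k\in I_p$, which is excluded. Hence
$$\dim V_p=(\al_p+\mu_p-1)-(\al_p+1)=\mu_p-2.$$
Theorem~1 follows.

\head{2. Residues along the lines}
In this section we assume (4), and prove the combinatorial criteria by lowering the pole orders of closed forms.
\sk
Let $\theta\in H^0(\Om^1_{\Yt}(\log D)(N))$ satisfy $\nabla\theta=0$. Its residue along $\Xt_k$ will be denoted by
$$\be_k\in H^0(\Xt_k,\Oc(N)|_{\Xt_k}).$$
It is a rational function on $X_k$. For $h\in H^0(\Oc(N))$, replacing $\theta$ by $\theta-\nabla h$ replaces $\be_k$ by $\be_k-\al_kh|_{X_k}$. The next relation is well known for $N=0$, see \cite{LY}.
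\msn
{\bf Lemma 2.1.} {\it Let $q$ be a singular point of $X$ outside $\rho({\rm Supp}\,N)$, and put $\be_q:=\sum_{j\in I_q}\be_j(q)$. Then
$$\al_q\,\be_k(q)=\al_k\,\be_q\qquad(k\in I_q).\leqno(2.1.1)$$
If $\be_j=0$ for $j\in J$ and $q$ ties $k$ to $J$, then $\be_k(q)=0$.}
\msn
{\it Proof.} At a node of $D$ over $q$, the form $\dd\theta$ has no double residue, and hence neither has $\oma\wedge\theta$. So the pairs of residues of $\oma$ and $\theta$ along the two branches are linearly dependent at the node. This is (2.1.1) if $\mu_q=2$. If $\mu_q\ges3$, the residue of $\theta$ along $E_q$ is a constant $c$, and it suffices to show $c=\be_q$. Let $g$ be an affine equation of one of the lines through $q$. Then $\theta-c\,\dd g/g$ restricts to a logarithmic form on $E_q$, and the residue theorem gives $c=\be_q$.
\sk
For the last assertion, apply (2.1.1) to some $j\in I_q\cap J$ with $\al_j\ne0$. We get $\be_q=0$. If $\al_q\ne0$, then $\be_k(q)=0$ by (2.1.1). If $I_q\subset J\cup\{k\}$, then $\be_k(q)=\be_q=0$.
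\msn
{\bf Lemma 2.2.} {\it Let $p\in P$, and assume $N\cdot E_p=-i<0$. Then $\theta$ is a section of $\Om^1_{\Yt}(\log D)(N-E_p)$ in each of the following cases:
\skn
{\rm(i)} At most $i+1$ of the $\be_k$ $(k\in I_p)$ are nonzero at $\Xt_k\cap E_p$ as sections of $\Oc(N)$.
\skn
{\rm(ii)} The coefficient of $E_p$ in $N$ is different from $\al_p$.}
\msn
{\it Proof.} We must show that the image $\bar\theta$ of $\theta$ in $\Om^1_{\Yt}(\log D)(N)|_{E_p}$ vanishes. Its residue along $E_p$ is a section of $\Oc_{E_p}(-i)$, and is zero. So $\bar\theta$ is a rational section of $\Om^1_{E_p}(-i)\cong\Oc_{E_p}(-i-2)$. Its poles are simple, and lie at those points $\Xt_k\cap E_p$ where $\be_k$ is nonzero. A nonzero section has at least $i+2$ poles, which settles (i).
\sk
In case (ii), the complex $\K(N)/\K(N-E_p)$ is acyclic by (1.1.1). Its sheaf of $1$-cocycles is thus isomorphic to $\Oc_{E_p}(-i)$, and has no nonzero global section.
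\msn
{\bf 2.3. Proof of Theorem 2.} Set $N_l:=l\,\rho^*X_d$. By (1.1.2) we have $H^1(U,L)=\HH^1(\K(N_m))$. In view of (1.2.1), it is enough to prove the surjectivity of
$$\HH^1(\K(N_{l-1}))\to\HH^1(\K(N_l))\qquad(l\in[1,m]).\leqno(2.3.1)$$
Fix $l$, and put
$$N:=N_{l-1}+\sum_{p\in P^+,\ \al_p=l}E_p.$$
Since $\al_d\ne l$, the inclusion $\K(N)\subset\K(N_l)$ is a quasi-isomorphism by (1.1.1). Moreover $H^1(\Oc(N))=H^1(Y,\Oc_Y(l-1))=0$. Every class in the target of (2.3.1) is therefore represented by a closed form $\theta$ as above. For $k\ne d$, the residue $\be_k$ is a polynomial on the affine line $X_k\setminus X_d$. Its degree is at most $l-1$ if $k\in I^c$, and at most $l$ if $k\in I^b$.
\sk
Let $k_1,\dots,k_s$ be an $m$-chain. We claim that there is a polynomial $h$ on $Y\setminus X_d=\C^2$ with
$$\deg h\les l-1,\qquad\be_{k_i}=\al_{k_i}h|_{X_{k_i}}\quad(i\in[1,s]).\leqno(2.3.2)$$
We construct it by induction on $i$. After subtracting $\nabla h$ from $\theta$, we may assume that $\be_{k_1},\dots,\be_{k_{i-1}}$ vanish. Then $\be_{k_i}$ vanishes on $T_i\setminus X_d$ by Lemma~2.1. If $k_i\in I^b$ or $i>l$, then (6) gives more zeros than the degree allows, and $\be_{k_i}=0$.
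\sk
Otherwise $\al_{k_i}\ne0$ by (5), and $T_i\setminus X_d$ consists of $i-1$ distinct points, one on each preceding line. So $\be_{k_i}/\al_{k_i}$ is the restriction of a polynomial
$$h''=h'\prod_{j<i}(f_{k_j}/f_d)\quad\hbox{with}\quad\deg h'\les l-i.$$
Subtracting $\nabla h''$ kills $\be_{k_i}$ and does not change the preceding residues. This proves (2.3.2).
\sk
For the original $\theta$ we conclude that $\deg\be_k\les l-1$ whenever $k$ belongs to an $m$-chain. Let $p\in P^+$ with $\al_p=l$. For such $k\in I_p$, the section $\be_k$ of $\Oc(N)$ then vanishes at $\Xt_k\cap E_p$. As $N\cdot E_p=-1$, Lemma~2.2(i) applies. Hence $\theta$ belongs to $\K(N_{l-1})$, and Theorem~2 is proved.
\msn
{\bf 2.4. Proof of Theorem 3.} Let $C$ be the union of the $e$ lines in (A). Let $C'\subset D$ be the reduced divisor formed by their proper transforms and by the $E_q$ such that $q\in P$ is a node of $C$. The residue of $\oma$ along each component of $C'$ is nonzero, and no component occurs in $M$. So $\K(M-C')\subset\K(M)$ is a quasi-isomorphism. Consequently the map
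$$H^1(U,L)=\HH^1(\K(M))\to H^1(\Oc(M))$$
factors through $H^1(\Oc(M-C'))$. The latter is dual to $H^1(\Oc(K_{\Yt}+C'-M))$. Writing $\Ht$ for the pull-back of a line, we have
$$K_{\Yt}+C'-M\sim(e-3)\Ht-\sum_{p\in P^+}(\al_p-1)E_p+\sum_{q\in P\setminus(C\cup P^+)}E_q.$$
The derived direct image of this line bundle under $\rho$ is $\I(e-3)$, whose $H^1$ vanishes by (A). Thus
$$\hbox{every class is represented by a closed }\theta\in H^0(\Om^1_{\Yt}(\log D)(M)).\leqno(2.4.1)$$
\sk
The function $\be_k$ has at most $\sum_{p\in P^+\cap X_k}\al_p$ poles, counted with multiplicity. Let $k_1,\dots,k_s$ be a weighted chain. Then $\be_{k_1}=u\,\al_{k_1}$ for some $u\in\C$. Apply Lemma~2.1 to $\theta-u\,\oma$. By (7) and induction, $\be_{k_i}=u\,\al_{k_i}$ for all $i$. So $\be_k$ is constant whenever $k$ belongs to a weighted chain. As a section of $\Oc(M)$, it then vanishes at $\Xt_k\cap E_p$ for $p\in P^+\cap X_k$.
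\sk
By (B) and Lemma~2.2(i), we can lower the coefficient of each $E_p$ in $M$ by one. Repeated use of Lemma~2.2(ii) lowers it to zero. Hence $\theta\in\A^1$, and Theorem~3 follows from (1.2.1).
\msn
{\bf 2.5. Proof of Theorem 4.} We use the inflection curve of a foliation as in \cite{Pe}; compare \cite{PY} for pencils. We may assume $P^+\ne\emptyset$, and we show that $H^1(U,L)=0$. Put $b:=|I^b|\ges3$. The numerical hypotheses give $|I^c|\ges2$.
\sk
Represent a class by $\theta$ as in (2.4.1), which holds with $e=0$. By connectedness, $I^c$ can be ordered as a weighted chain. After subtracting a multiple of $\oma$, the form $\theta$ has no pole along $X^{I^c}$. Suppose $\theta\ne0$.
\sk
The polynomial form $\Theta:=\theta\prod_{k\in I^b}f_k$ on $\C^3$ is annihilated by the Euler field. Hence
$$\Theta=\det({\bf x},v({\bf x}),\dd{\bf x}),\qquad{\bf x}=(x_1,x_2,x_3),$$
for a vector field $v$ with homogeneous coefficients of degree $b-2$. For every $k$, the form $\Theta\wedge\dd f_k$ is divisible by $f_k$. For $k\in I^b$ this holds because $\theta$ is logarithmic. For $k\in I^c$ it holds because $\oma\wedge\theta=-\dd\theta$ has no pole along $X_k$, and $\al_k\ne0$. It follows that $f_k$ divides $v(f_k)$, and hence $v^2(f_k)$. So every $f_k$ divides
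$$\Delta:=\det({\bf x},v({\bf x}),v^2({\bf x})).$$
Since this polynomial has degree $3b-6<d$, it vanishes. The general leaves of the foliation defined by $\theta$ are therefore lines. Two of them can meet only in the finite singular set of the foliation. Thus infinitely many pass through one point $o$, and the foliation is the pencil of lines through $o$.
\sk
In affine coordinates centered at $o$, write $\theta=R\,\dd(y/x)$ with $R$ rational. Let $I_o$ index the lines of $X$ through $o$. On a general line through $o$, the equation $\nabla\theta=0$ reads $\dd R/R=-\oma$. For $k\notin I_o$, the function $R$ has no pole along $X_k$, since $\theta$ is logarithmic. So $\al_k\in\Z_{\les0}$ for $k\notin I_o$, and on that line $R$ has at $o$ a pole of order
$$\al_o=\sum_{k\notin I_o}|\al_k|.\leqno(2.5.1)$$
If $\al_o=0$, then $\al_k=0$ for $k\notin I_o$, and (4) gives $P^+=\emptyset$. So $\al_o>0$, and $\theta$ is not logarithmic along the exceptional curve of the blow-up of $o$. By (2.4.1) this forces $o\in P^+$. Then $I^c\cap I_o=\emptyset$, and (5) and (2.5.1) give $|I^c|\les\al_o=1$. This contradiction proves Theorem~4.

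\head{3. Higher-dimensional case}
In this section $n$ is arbitrary, and we replace twisted logarithmic forms by their exterior derivatives.
\sk
Let $\iota$ now be contraction with the Euler field of $\C^n$, and put $\deg x_i=\deg\dd x_i=1$. We regard the elements of
$$\Psi_m^j:=H^0\bigl(\Yt,\Om^j_{\Yt}(\log D)\otimes\rho^*\Oc_Y(m)\bigr)$$
as rational forms of degree $m$ on $\C^n$ annihilated by $\iota$. Let $\Lambda_m$ be the span of the forms $\xi\wedge\om_{k_1}\wedge\dots\wedge\om_{k_i}$ ($i\ges0$), where $\xi$ is a polynomial form, homogeneous of degree $m$. It is stable under $\dd$ and $\iota$. The first assertion below is \cite[2.2.1]{Sa1}, see also \cite[Corollary 1.4]{Sa2}. We include a proof, since the same induction gives the second.
\msn
{\bf Proposition 3.1.} {\it For $m\ges0$, the sheaves $\Om^j_{\Yt}(\log D)(m)$ have no higher cohomology, and $\Psi_m=\Lambda_m\cap{\rm Ker}\,\iota=\iota\Lambda_m$.}
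\msn
{\it Proof.} If $\iota\psi=0$, then $\psi=\iota(\om_1\wedge\psi)$. This gives the last equality. The inclusion $\iota\Lambda_m\subset\Psi_m$ is clear on affine charts.
\sk
For the rest we use induction on $m+n$, allowing any arrangement and any embedded resolution which is an isomorphism over $U$. The case $n=1$ is trivial, and the case $m=0$ is (1.1.3). Let $H=\{h=0\}$ be a general hyperplane, and $\Ht:=\rho^{-1}(H)$. The vanishing follows from the exact sequence
$$0\to\Om^j_{\Yt}(\log(D+\Ht))(m-1)\to\Om^j_{\Yt}(\log D)(m)\to\Om^j_{\Ht}(\log D|_{\Ht})(m)\to0,\leqno(3.1.1)$$
see \cite[2.3]{EV2}.
\sk
Let $\psi\in\Psi_m^j$. Restriction maps $\iota\Lambda_m$ onto the corresponding space for $X\cap H$. By induction we may thus assume $\psi|_H=0$. Then $\psi/h$ is a section of the first term of (3.1.1). By induction again, its residue along $\Ht$ is the restriction of some $\psi'\in\iota\Lambda_{m-1}$. Hence
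$$\psi/h-(\dd h/h-\om_1)\wedge\psi'\in\Psi_{m-1}^j\subset\Lambda_{m-1}.$$
Multiplying by $h$ gives $\psi\in\Lambda_m$, as required.
\msn
{\bf 3.2. Proof of Theorem 5.} Put $N:=\rho^*{\rm div}(G)$. By (1.1.2) and Proposition~3.1, the global sections of $\K(N)$ compute $H^\bullet(U,L)$. Multiplication by $G$ identifies them with $(\Psi_m^\bullet,\dd+\om^\gamma\wedge)$.
\sk
Since the $f_k$ span the linear forms and $\dd f_k=f_k\om_k$, the space $\Lambda_m$ is spanned by the $Q\,\om_{k_1}\wedge\dots\wedge\om_{k_j}$ with $\deg Q=m$. So $\dd\Lambda_m=\B_m$. On $\Lambda_m$ we have $\dd\iota+\iota\dd=m\ne0$. By Proposition~3.1, the map
$$\Psi_m^j\to\B_m^j,\qquad\psi\mapsto(-1)^j\dd\psi$$
is therefore bijective, with inverse $(-1)^j\iota/m$. It is an isomorphism of complexes, because
$$(-1)^{j+1}\dd(\dd\psi+\om^\gamma\wedge\psi)=\om^\gamma\wedge(-1)^j\dd\psi.$$
For $\eta\in\A^j$ it sends $G\eta$ to $\eta\wedge\dd G$. This proves Theorem~5.

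\head{4. Examples}
In this section we test the hypotheses of Theorems 2--4.
\sk
We use two observations. First, if all $\al_k\ne0$ and $X\setminus P^0$ is connected, then $H^1(\A^\bullet,\oma\wedge)=0$ by (2.1.1) with $N=0$. This applies to every example below. Second, suppose $L$ is pulled back by a nonconstant morphism from $U$ to the complement of at least three points in $\PP^1$. Then $H^1(U,L)\ne0$, because the curve has negative Euler characteristic and the image of $\pi_1(U)$ has finite index.
\msn
{\bf 4.1. A pencil with general lines.} Take three lines through a point $p$, with nonintegral $\al_k$ of sum $m\in\Z_{>0}$. Add $m$ general lines with $\al_k=-1$. Then $P^+=\{p\}$, and $L$ is pulled back by the projection from $p$. So (2) is not surjective for $j=1$.
\sk
The general lines form an $m$-chain, and each line through $p$ is tied to them at exactly $m$ points. Thus, for every $m$, the bound $m+1$ in (6) cannot be lowered. For $m=1$, we see that equality cannot be allowed in (7). For $m\ges2$, condition (B) is vacuous, and $e=m$ misses (8) by one.
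\msn
{\bf 4.2. The Pappus arrangement.} For $t\in\C^*$, set $\ell_t:=tx+t^2y+(1-t^3)z$. Three distinct lines $\ell_{t_i}=0$ are concurrent if and only if $t_1t_2t_3=1$. Take the nine lines with
$$t=s\zeta,\qquad s\in\{2,3,1/6\},\qquad\zeta^3=1.$$
There are nine triple points, each with one line for every $s$. Lines with the same $s$ meet in double points. The three cubics $\prod_\zeta\ell_{s\zeta}$ pass through the nine triple points, and so lie in a pencil.
\sk
Put $\al_k=2/3$ for $\zeta=1$, and $\al_k=-1/3$ otherwise. All local monodromies of $L$ are equal, and $L$ is pulled back by the pencil. So (2) is not surjective for $j=1$.
\sk
Here $P^+$ is a single point $p$ with $\al_p=2$, and $I^b$ consists of the three lines with $\zeta=1$. The other six lines are joined by three double points and by two triple points with $\al_q=-1$. This gives (b). Each line through $p$ meets them at four points, two of which are double points. So (c) and (d) hold too, and the only hypothesis of \cite[Theorem 1]{Sa2} that fails is $\al_p=1$.
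\msn
{\bf 4.3. The arrangement of type $B_3$.} Let $X$ be defined by
$$xyz(x^2-y^2)(y^2-z^2)(z^2-x^2).$$
Put $\al_k=-1/3$ on $x,y,z$, put $\al_k=-2/3$ on $x-y$, and put $\al_k=1/3$ on the other five lines. Then $P^+=\{[1:-1:\pm1]\}$ with $\al_p=1$, and $I^b$ consists of these five lines. The set $X^{I^c}\setminus P^0$ is connected through $[0:0:1]$ and $[1:1:0]$, and $3|I^b|=d+6$. But $L$ is pulled back by the pencil containing
$$x^2(y^2-z^2),\qquad y^2(z^2-x^2),\qquad z^2(x^2-y^2).$$
So $d+5$ cannot be replaced by $d+6$ in Theorem~4.
\msn
{\bf 4.4. An example of Saito.} Consider
$$xy(x-2y)(y+z)(2x-4y+z)(x-y+z)(2x-y+z)(x+y+z)z,$$
with the lines numbered in this order. The triple points are
$$123,\quad148,\quad167,\quad249,\quad257,\quad268,\quad346,\quad359,\quad378.$$
For a set $I$ of three indices, put $\al_k=2/3$ for $k\in I$, and $\al_k=-1/3$ otherwise. As explained in \cite[Example 2.6(i)]{Sa2}, the theorem of that paper does not apply.
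\sk
For $I=\{4,5,9\}$ we have $P^+=\{249,359\}$, and $1,6,7,8,2,3$ is a $1$-chain. So Theorem~2 applies. For $I=\{2,4,9\}$ we have $P^+=\{249\}$ with $\al_p=2$. Then (B) is vacuous, the lines $1,5,6$ satisfy (A), and Theorem~3 applies. Either choice gives $H^1(U,L)=0$, in agreement with \cite{PS}. The criteria of \cite{Xi} and \cite{XYZ} based on weights of the resonant points or lines give no conclusion here, since each line contains three of the nine triple points, just as in (4.2).

\begin{thebibliography}{BBM}
\bibitem[Ba]{Ba} Bath, D., Hyperplane arrangements satisfy (un)twisted logarithmic comparison theorems, applications to ${\mathcal D}_X$-modules, arXiv:2202.01462.
\bibitem[BBM]{BBM} Belkale, P., Brosnan, P.\ and Mukhopadhyay, S., Hyperplane arrangements and tensor product invariants, arXiv:1611.01861.
\bibitem[Br]{Br} Brieskorn, E., Sur les groupes de tresses, Lect.\ Notes in Math.\ 317, Springer, Berlin, 1973, pp.~21--44.
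\bibitem[De]{De} Deligne, P., \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lect.\ Notes in Math.\ 163, Springer, Berlin, 1970.
\bibitem[ESV]{ESV} Esnault, H., Schechtman, V.\ and Viehweg, E., Cohomology of local systems on the complement of hyperplanes, Invent.\ Math.\ 109 (1992), 557--561.
\bibitem[EV1]{EV1} Esnault, H.\ and Viehweg, E., Logarithmic de Rham complexes and vanishing theorems, Invent.\ Math.\ 86 (1986), 161--194.
\bibitem[EV2]{EV2} Esnault, H.\ and Viehweg, E., Lectures on Vanishing Theorems, Birkh\"auser, Basel, 1992.
\bibitem[Li]{Li} Libgober, A., Characteristic varieties of algebraic curves, arXiv:math/9801070.
\bibitem[LY]{LY} Libgober, A.\ and Yuzvinsky, S., Cohomology of the Orlik--Solomon algebras and local systems, Compos.\ Math.\ 121 (2000), 337--361.
\bibitem[PS]{PS} Papadima, S.\ and Suciu, A., The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy, Proc.\ London Math.\ Soc.\ 114 (2017), 961--1004.
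\bibitem[Pe]{Pe} Pereira, J.V., Vector fields, invariant varieties and linear systems, Ann.\ Inst.\ Fourier 51 (2001), 1385--1405.
\bibitem[PY]{PY} Pereira, J.V.\ and Yuzvinsky, S., Completely reducible hypersurfaces in a pencil, Adv.\ Math.\ 219 (2008), 672--688.
\bibitem[Sa1]{Sa1} Saito, M., Bernstein--Sato polynomials of hyperplane arrangements, Selecta Math.\ 22 (2016), 2017--2057.
\bibitem[Sa2]{Sa2} Saito, M., Rank one local systems on complements of hyperplanes and Aomoto complexes, arXiv:1807.00333.
\bibitem[STV]{STV} Schechtman, V., Terao, H.\ and Varchenko, A., Local systems over complements of hyperplanes and the Kac--Kazhdan conditions for singular vectors, J.\ Pure Appl.\ Algebra 100 (1995), 93--102.
\bibitem[Xi]{Xi} Xie, B., Combinatorial nonresonance theorems for hyperplane arrangement complements, arXiv:2605.01408.
\bibitem[XYZ]{XYZ} Xie, B., Yu, C.\ and Zheng, Z., Monodromy eigenvalues of Milnor fibers for line arrangements, arXiv:2609.06416.
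\end{thebibliography}
\end{document}
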